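\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ringO}{\mathcal{O}_{-m}}
\newcommand{\Homol}{\operatorname{H}}
\newcommand{\Farrell}{\widehat{\Homol}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\Dthree}{\mathcal{D}_3}
\newcommand{\Dl}{\mathcal{D}_\ell}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\Pcircle}{P_{\circ}}
\newcommand{\Pedge}{P_{\mathrm{edge}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The homology of the Bianchi groups above their vcd]{A short proof of Rahm's formulae\\ for the homology of the Bianchi groups}
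\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rahm's theorem which expresses the mod~$2$ and mod~$3$ homology of a finite index subgroup in a Bianchi group, above the virtual cohomological dimension, by the numbers of conjugacy classes of finite subgroups.
We let the group act on its own $\ell$--subgroups instead of on hyperbolic space.
Pell's equation leaves two possibilities for the normalizer of a subgroup of prime order, and a single monomial shows that the one differential which occurs is surjective.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be a square-free positive integer, and $\ringO$ the ring of integers of $\mathbb{Q}(\sqrt{-m})$.
We are concerned with the subgroups $\Gamma$ of finite index in the \emph{Bianchi group} $\PSL_2(\ringO)$.
We assume that $m \neq 1,3$, which means that the only units of $\ringO$ are $\pm 1$.
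Such a group $\Gamma$ has virtual cohomological dimension (vcd) $2$, and its finite subgroups fall into finitely many conjugacy classes \cite{BorelSerre, Serre}.
Rahm~\cite{Accessing} has discovered that the numbers of these classes determine the homology of $\Gamma$ above the vcd.
The purpose of this note is to prove his formulae by a shorter route.

\subsection*{The result for the Bianchi groups}
Write $\Dl$ for the dihedral group of order $2\ell$, so that $\Dtwo$ is the Klein four-group, and $\Afour$ for the alternating group on four letters.
Following Kr\"amer~\cite{Kraemer}, we count the conjugacy classes of subgroups of $\Gamma$ with these symbols:
$$\begin{array}{|l|c|c|c|c|c|}
\hline \text{type of subgroup} & \Z/2 & \Z/3 & \Dtwo & \Dthree & \Afour \\
\hline \text{number of classes} & \lambda_4 & \lambda_6 & \mu_2 & \mu_3 & \mu_T \\
\hline
\end{array}$$
The Poincar\'e series
$P^\ell_\Gamma(t) := \sum_{q \geq 3} \dim_{\F_\ell} \Homol_q(\Gamma;\, \F_\ell)\, t^q$
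will be expressed by the four functions
\begin{align*}
\Pcircle(t) &:= \frac{2t^3}{1-t}, &
P^*_{\Dtwo}(t) &:= \frac{t^3(5-3t)}{2(1-t)^2}, \\
\Pedge(t) &:= \frac{t^3(2-t+t^2)}{(1-t)(1+t^2)}, &
P^*_{\Afour}(t) &:= \frac{t^3(3-2t+2t^2-t^3)}{2(1-t)(1-t^3)}.
\end{align*}

\begin{theorem}[{Rahm \cite[Theorem 2]{Accessing}}] \label{main}
Let $m \neq 1,3$, and let $\Gamma$ be of finite index in $\PSL_2(\ringO)$. Then
$$P^2_\Gamma(t) = \left(\lambda_4 -\frac{3\mu_2 -2\mu_T}{2}\right)\Pcircle(t) +(\mu_2 -\mu_T)P^*_{\Dtwo}(t) +\mu_T P^*_{\Afour}(t)$$
and
$$P^3_\Gamma(t) = \left(\lambda_6 -\frac{\mu_3}{2}\right)\Pcircle(t) + \frac{\mu_3}{2}\Pedge(t).$$
\end{theorem}

The proof in \cite{Accessing}, to which the survey \cite{Survey} also refers, starts from a $\Gamma$--cell structure on hyperbolic $3$--space.
It reduces the $\ell$--torsion sub-complex and identifies the quotient with a graph of conjugacy classes.
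It draws on Klein's list of finite subgroups, on the analysis in \cite{Torsion} of the rotation axes at each type of vertex, and on the maps between the homology groups of finite subgroups computed in \cite{SchwermerVogtmann, Torsion}.
We need none of these steps.
We keep only the general theorem of Brown on which \cite{Accessing} is based, and apply it to the complex of non-trivial finite $\ell$--subgroups.
That complex is set aside in \cite[Section 2]{Accessing}, because its stabilizers are normalizers which seem to call for case-by-case computations.
One lemma describes them for all $\Gamma$ and both primes.

In $3$--torsion, this is the strategy which Rahm and Wendt \cite{RahmWendt} have used for $\SL_2$ over rings of $S$--integers.
Their paper is the earlier work closest to ours; it is confined to odd primes, where the complex has no edges.
The main point of the present note is the treatment of the edges at the prime $2$, in Lemma~\ref{surjective}.
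The monomial used there takes over the r\^ole of \cite[Lemma 32]{Torsion}.
The outcome is an alternating sum of the kind which Webb \cite{Webb} has established for finite groups; see \cite{Adem} for local methods for infinite groups.
The shape of the normalizers is not new, compare \cite{RahmWendt} and \cite[Section 3]{PerroniRahm}, and the relations in Corollary~\ref{count} appear in \cite[Section 5]{Accessing}. We prove both directly.

\subsection*{Organization of the paper}
Section~\ref{Brown section} recalls Brown's theorem, in the form of an exact sequence.
In Section~\ref{normalizer section}, we determine the groups which occur in this sequence.
In Section~\ref{cohomology section}, we deduce Theorem~\ref{main}.

\section{The complex of finite $\ell$--subgroups} \label{Brown section}

Let $\ell$ be a prime number. All cohomology is taken with trivial coefficients $\F_\ell$.
In this section, $\Gamma$ may be any group of finite vcd.
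We write $N(P)$ for the normalizer in $\Gamma$ of a subgroup $P$, and $\Farrell^*$ for Farrell cohomology.
For every group $G$ of finite vcd, the natural map $\Homol^q(G) \to \Farrell^q(G)$ is an isomorphism when $q > \operatorname{vcd} G$ \cite[X.3]{Brown}.
The following statement is \cite[X.(7.2)]{Brown}, combined with the equivariant spectral sequence of \cite[X.4]{Brown}.

\begin{proposition}[Brown] \label{Brown}
Let $\Gamma$ act on a finite-dimensional simplicial complex $X$, every simplex $\sigma$ being fixed point-wise by its stabilizer $\Gamma_\sigma$.
Suppose that $X^H$ is contractible for each non-trivial finite $\ell$--subgroup $H$.
Then there is a spectral sequence
$$E_1^{p,q} = \prod_{\sigma} \Farrell^q(\Gamma_\sigma) \ \Longrightarrow \ \Farrell^{p+q}(\Gamma),$$
where $\sigma$ runs through the $p$--simplices modulo $\Gamma$, and $d_1$ is the alternating sum of the restriction maps.
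\end{proposition}

Take as simplices of $X$ the chains of non-trivial finite $\ell$--subgroups, with $\Gamma$ acting by conjugation.
Then $X^H$ is spanned by the subgroups $P$ which $H$ normalizes, and Quillen's homotopy $P \subseteq PH \supseteq H$ contracts it \cite[1.5]{Quillen}.
If the finite $\ell$--subgroups have order at most $\ell^2$, then $X$ is a graph, and Proposition~\ref{Brown} amounts to a long exact sequence
\begin{equation} \label{sequence}
\cdots \to \Farrell^q(\Gamma) \to \prod_{[P]} \Farrell^q(N(P)) \xrightarrow{\ d\ } \prod_{[P < Q]} \Farrell^q\big(N(P) \cap N(Q)\big) \to \Farrell^{q+1}(\Gamma) \to \cdots
\end{equation}
The brackets denote conjugacy classes of vertices and of edges.
Since inner automorphisms act trivially on cohomology, we may change representatives freely.

\section{The normalizers of finite subgroups in the Bianchi groups} \label{normalizer section}

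From here on, $\Gamma$ is as in Theorem~\ref{main}.
If $g \in \SL_2(\ringO)$ has finite order and $g \neq \pm 1$, then its trace is a real element of $\ringO$ of absolute value less than $2$, hence $0$ or $\pm 1$.
So the non-trivial torsion elements of $\Gamma$ have order $2$ or $3$. Let $\ell \in \{2,3\}$.

\begin{lemma} \label{normalizer}
Let $C \subset \Gamma$ be a subgroup of order $\ell$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $N(C) \cong C \times \Z$.
\item[(b)] $N(C) = D *_C D'$ with $D \cong D' \cong \Dl$. Every finite subgroup of $N(C)$ which properly contains $C$ is conjugate in $N(C)$ to exactly one of $D$ and $D'$, and is its own normalizer in $N(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an element of infinite order in $N(C)$.
Lift a generator of $C$ to a matrix $g \in \SL_2(\ringO)$, of trace $\tau \in \{0, \pm 1\}$.
The matrix $J := \sqrt{-m}\,(2g-\tau)$ has trace zero, and $J^2$ is the scalar $n := m(4-\tau^2) \in \{4m, 3m\}$.
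As $m \neq 1,3$, the number $n$ is not a square, so Pell's equation $r^2-ns^2=1$ has a solution in positive integers.
The matrix $r+sJ$ has eigenvalues $r \pm s\sqrt{n}$.
It is therefore an element of $\SL_2(\ringO)$ of infinite order, and it commutes with $g$.
Some positive power of it maps into $\Gamma$.

Now choose a coordinate $z$ on the Riemann sphere in which the two fixed points of $C$ are $0$ and $\infty$.
The group $N(C)$ preserves this pair, so its elements have the form $z \mapsto az$ or $z \mapsto a/z$.
Those of the first form constitute a discrete subgroup $A$ of $\C^\times$.
Those of the second form are involutions, and they invert $A$ by conjugation.
The kernel of $\log|\cdot| \colon A \to \mathbb{R}$ is a finite cyclic group containing $C$; having order at most $3$, it equals $C$.
The image is discrete, and it is non-zero by the first paragraph.
Hence $A = C \times \langle u \rangle$ with $u$ of infinite order.

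If $N(C) = A$, we are in case (a).
Otherwise, pick $w \in N(C) \setminus A$.
Then $N(C)/C$ is the infinite dihedral group $\Z/2 * \Z/2$, with factors generated by the images of $w$ and $uw$.
In this group, each non-trivial finite subgroup is conjugate to exactly one of the two factors, and is its own normalizer.
Taking preimages gives (b), with $D = \langle C, w\rangle$ and $D' = \langle C, uw \rangle$.
\end{proof}

A non-trivial finite $\ell$--group has a normal subgroup of order $\ell$.
So by the lemma, the non-trivial finite $\ell$--subgroups of $\Gamma$ are of type $\Z/\ell$ or $\Dtwo$, and Sequence~\eqref{sequence} is available for both primes.
Let $\lambda^*_{2\ell}$ be the number of conjugacy classes of subgroups of order $\ell$ which fall under case (b).

\begin{corollary} \label{count}
Let $V \subset \Gamma$ be of type $\Dtwo$. Then $N(C) \cap N(V) = V$ for each subgroup $C \subset V$ of order $2$.
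We have $N(V) \cong \Afour$ for $\mu_T$ of the conjugacy classes of such $V$, and $N(V) = V$ for the other $\mu_2-\mu_T$. Furthermore,
$$2\lambda_4^* = 3(\mu_2-\mu_T)+\mu_T \qquad \text{and} \qquad 2\lambda_6^* = \mu_3.$$
\end{corollary}

\begin{proof}
Since $C < V \subset N(C)$, we are in case (b), which gives the first claim.
Thus $N(V)/V$ acts freely on the three subgroups of order $2$ in $V$.
So either $N(V) = V$, or $N(V) \cong V \rtimes \Z/3 \cong \Afour$.
Conversely, a subgroup of type $\Afour$ normalizes its unique four-group, and is then the whole normalizer. This gives the second claim.

Now count in two ways the conjugacy classes of pairs $C < D$ with $C \cong \Z/\ell$ and $D \cong \Dl$.
In such a pair, $D \subset N(C)$, so Lemma~\ref{normalizer} shows that there are $2\lambda^*_{2\ell}$ classes.
On the other hand, each class of subgroups $D$ contributes the number of $N(D)$--orbits on its subgroups of order $\ell$.
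For $\ell = 3$, this number is $1$. For $\ell = 2$, it is $3$ if $N(D) = D$, and $1$ if $N(D) \cong \Afour$.
\end{proof}

In particular, the coefficient of $\Pcircle(t)$ in Theorem~\ref{main} is $\lambda_{2\ell}-\lambda_{2\ell}^*$ for both primes.

\section{The cohomology of the Bianchi groups above the vcd} \label{cohomology section}

Over a field, cohomology is dual to homology, so we may prove Theorem~\ref{main} in cohomology.
All the normalizers in Sequence~\eqref{sequence} have vcd at most $1$.
We can therefore omit the hats on their cohomology for $q \geq 2$, and on that of $\Gamma$ for $q \geq 3$.

In case (a) of Lemma~\ref{normalizer}, the K\"unneth formula gives $\dim \Homol^q(N(C)) = 2$ for $q \geq 1$; for $q \geq 3$, these are the coefficients of $\Pcircle(t)$.
In case (b), we have the Mayer--Vietoris sequence
\begin{equation} \label{MV}
\cdots \to \Homol^q(N(C)) \to \Homol^q(D) \oplus \Homol^q(D') \to \Homol^q(C) \to \Homol^{q+1}(N(C)) \to \cdots
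\end{equation}
For $\ell = 2$, the group $C$ is a direct factor of $D$, so it breaks up into short exact sequences
\begin{equation} \label{short}
0 \to \Homol^q(N(C)) \to \Homol^q(D) \oplus \Homol^q(D') \to \Homol^q(C) \to 0.
\end{equation}
It remains to understand the map $d$ at the prime $2$.
By Corollary~\ref{count}, for $q \geq 2$ it reads
$$d \colon \ \bigoplus_{[C]} \Homol^q(N(C)) \ \oplus \ \bigoplus_{[V]} \Homol^q(N(V)) \ \longrightarrow \ \bigoplus_{[C<V]} \Homol^q(V),$$
where $C$ stands for subgroups of order $2$, and $V$ for four-groups.

\begin{lemma} \label{surjective}
For $\ell = 2$ and $q \geq 2$, the map $d$ is surjective.
\end{lemma}

\begin{proof}
Consider the summand-wise restriction
$$\rho \colon \bigoplus_{[C<V]} \Homol^q(V) \longrightarrow \bigoplus_{[C<V]} \Homol^q(C) = \bigoplus_{[C<V]} \F_2.$$
At a vertex $C$, there is no edge in case (a), and there are just the two classes of edges $[C<D]$ and $[C<D']$ in case (b).
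By \eqref{short}, a pair of cohomology classes on $D$ and $D'$ which both vanish on $C$ comes from $\Homol^q(N(C))$.
Hence the image of $d$ contains the kernel of $\rho$, and it suffices to show that $\rho \circ d$ is surjective.

Fix an edge $C<V$.
Write $\Homol^*(V) = \F_2[x,y]$, where $x$ and $y$ are the two homomorphisms $V \to \F_2$ which are non-zero on $C$.
The monomial $x^{q-1}y$ restricts non-trivially to $C$.
As $q \geq 2$, it vanishes on the other two subgroups of order $2$, which are $\ker x$ and $\ker y$.
Let $f$ be the sum of its translates under $N(V)/V$.
This group permutes the three subgroups freely, so $f$ is non-zero exactly on those which are $N(V)$--conjugate to $C$.
Since $N(V)/V$ has odd order, restriction identifies $\Homol^q(N(V))$ with the invariants in $\Homol^q(V)$.
Thus $f$ lies in $\Homol^q(N(V))$, and $\rho \circ d$ sends it to the basis vector indexed by $[C<V]$.
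\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q \geq 3$.

\emph{In $3$--torsion}, the graph $X$ has no edges, so Sequence~\eqref{sequence} gives
$\Homol^q(\Gamma) \cong \bigoplus_{[C]} \Homol^q(N(C))$.
Consider case (b).
Restriction identifies both $\Homol^j(D)$ and $\Homol^j(D')$ with the invariants of inversion on $\Homol^j(C) \cong \F_3$, and inversion acts there by the sign $(-1)^{\lceil j/2 \rceil}$.
So the map $\Homol^j(D) \oplus \Homol^j(D') \to \Homol^j(C)$ is a surjection $\F_3^2 \to \F_3$ for $j \equiv 0, 3 \bmod 4$, and is $0 \to \F_3$ otherwise.
By \eqref{MV}, the dimension of $\Homol^q(N(C))$ is $2,1,0,1$ for $q \equiv 3,0,1,2 \bmod 4$ respectively.
These are the coefficients of $t^3(2+t+t^3)/(1-t^4) = \Pedge(t)$. Hence
$$P^3_\Gamma(t) = (\lambda_6-\lambda_6^*)\,\Pcircle(t) + \lambda_6^*\,\Pedge(t),$$
and $\lambda_6^* = \mu_3/2$ by Corollary~\ref{count}.

\emph{In $2$--torsion}, Lemma~\ref{surjective} applies in the degrees $q-1$ and $q$. So Sequence~\eqref{sequence} gives
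$$\dim \Homol^q(\Gamma) = \sum_{[C]} \dim \Homol^q(N(C)) - \sum_{[C<V]} \dim \Homol^q(V) + \sum_{[V]} \dim \Homol^q(N(V)).$$
To the first two sums together, a class $[C]$ contributes $2$ in case (a), and by \eqref{short} it contributes $-1$ in case (b).
Their total is $2(\lambda_4-\lambda_4^*)-\lambda_4^*$.
By Corollary~\ref{count}, we have $\lambda_4^* = \frac32(\mu_2-\mu_T)+\frac12\mu_T$, and therefore
$$\dim \Homol^q(\Gamma) = 2(\lambda_4-\lambda_4^*) + (\mu_2-\mu_T)\Big(\dim \Homol^q(\Dtwo)-\tfrac32\Big) + \mu_T\Big(\dim \Homol^q(\Afour)-\tfrac12\Big).$$

We finish by summing the two series.
From $\dim \Homol^q(\Dtwo) = q+1$, we get $\sum_{q \geq 3}(q-\frac12)t^q = P^*_{\Dtwo}(t)$.
Next, $a_q := \dim \Homol^q(\Afour)$ is the dimension of the $\Z/3$--invariants of degree $q$ in $\F_2[x,y]$.
Over $\F_4$, the action on the linear forms is diagonal, with the two primitive cube roots of unity as eigenvalues.
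So $a_q$ counts the pairs of integers $i,j \geq 0$ with $i+j=q$ and $i \equiv j \bmod 3$.
Thus $(a_3,a_4,a_5) = (2,1,2)$ and $a_{q+3} = a_q+1$, whence
\[
\sum_{q \geq 3}\big(a_q-\tfrac12\big)t^q = \frac{1}{1-t^3}\left(\frac{3t^3+t^4+3t^5}{2}+\frac{t^6}{1-t}\right) = P^*_{\Afour}(t). \qedhere
\]
\end{proof}

\end{document}
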